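\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\fH}{f_{\mathrm H}}
\newcommand{\fP}{f_{\mathrm P}}

\title{Multifractal spectra of self-affine measures on planar carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

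\begin{abstract}
We determine the Hausdorff multifractal spectrum of every self-affine measure on a Gatzouras--Lalley carpet, with no separation assumption. It is the value of a finite-dimensional constrained optimisation problem. In contrast to the Bedford--McMullen case, it can jump in the interior of its domain, even for equal weights and strongly separated maps. The same formula holds on separated Bara\'nski carpets. We also determine the packing spectrum of every self-affine measure on a separated Bedford--McMullen carpet. Both problems are governed by a relation between the digit frequencies of a point at successive scales. The Hausdorff spectrum is a maximum over the fixed points of this relation, and the packing spectrum is a maximum over its two-sided orbits.
\end{abstract}

\section{Introduction}

\subsection{Self-affine measures on carpets}

For a Borel probability measure $\mu$ on $\R^2$ and $\alpha\in\R$, let
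\[
E_\alpha\coloneqq\Big\{\,z\in\operatorname{supp}\mu:\lim_{r\to0}\frac{\log\mu(B(z,r))}{\log r}=\alpha\,\Big\}.
\]
The functions $\fH(\alpha)\coloneqq\dimH E_\alpha$ and $\fP(\alpha)\coloneqq\dimP E_\alpha$ are the \emph{Hausdorff} and \emph{packing multifractal spectra} of $\mu$. For separated self-similar measures they coincide and are given by a Legendre transform, see \cite[Chapter~11]{Fal}. Much less is known when the maps contract by different amounts in different directions. This paper concerns the classical examples of such systems, the planar carpets.

Let $\I$ be a finite set of at least two \emph{digits}, partitioned into non-empty \emph{columns}. We write $\J$ for the set of columns and $\bar e\in\J$ for the column of $e\in\I$. Consider maps
\[
\varphi_e(x,y)\coloneqq(a_{\bar e}x+c_{\bar e},\,b_ey+d_e),\qquad 0<b_e\leq a_{\bar e}<1,
\]
which send $[0,1]^2$ into itself. Put $I_i\coloneqq[c_i,c_i+a_i]$ and $J_e\coloneqq[d_e,d_e+b_e]$. Assume that the intervals $I_i$ have disjoint interiors, and that the intervals $J_e$ belonging to any one column have disjoint interiors. The attractor $\Lambda$ is a \emph{Gatzouras--Lalley carpet} \cite{LG}. We call the carpet \emph{separated} if, in both conditions, the closed intervals themselves are disjoint. The \emph{Bedford--McMullen carpets} \cite{Bed,McM} are the case of an $m\times n$ grid with $2\leq m<n$, so that $a_i=1/m$ and $b_e=1/n$. For these we write $\gamma\coloneqq\log n/\log m>1$.

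Throughout, $(p_e)_{e\in\I}$ is a probability vector with positive entries, $q_i\coloneqq\sum_{\bar e=i}p_e$, and $\mu$ is the \emph{self-affine measure} defined by $\mu=\sum_ep_e\,\mu\circ\varphi_e^{-1}$.

\subsection{Previous results}

King \cite{King} found $\fH$ for Bedford--McMullen carpets under a separation condition, and Olsen \cite{Ols} extended this to sponges. Barral and Mensi \cite{BM} treated Gibbs measures under a weaker condition, and Jordan and Rams \cite{JR1} removed the separation condition for self-affine measures on carpets. A weighted thermodynamic formalism for such problems was developed by Barral and Feng \cite{BF1}. These arguments use the fact that the ratio $\gamma$ of the two Lyapunov exponents is constant, and they identify $\fH$ as a Legendre transform.

On Gatzouras--Lalley carpets the ratio varies. The dimension of the carpet \cite{LG}, the $L^q$ spectra of self-affine measures \cite{FW,Kol}, and the Hausdorff spectra of Birkhoff averages \cite{Ree1} are all known. However, a local dimension is not a Birkhoff average, since the mass of a ball involves the coding of its centre up to two different stopping times. As far as we know, no formula for $\fH$ on these carpets has been published. The results of \cite{BF2} for typical translations do not apply, because the maps in a column are aligned. We recall that Jordan, Kolossv\'ary and Rutar have announced in talks an optimisation approach to multifractal analysis on planar carpets (compare \cite{Rut}). We have not seen their statements, which may overlap with Theorem~\ref{t:hausdorff}.

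The packing spectrum has remained open even on separated Bedford--McMullen carpets. Olsen \cite{Ols} bounded it above by the Legendre transform of the $L^q$ spectrum and conjectured equality, which Reeve \cite{Ree2} disproved. Jordan and Rams \cite{JR2} showed that its values typically stay below $\dimP\Lambda$. They also calculated it for a special family with two columns, where it can depend discontinuously on the weights. The difficulty of the general case is noted in \cite[Section~1.4.1]{Ban}.

\subsection{Summary of results}

Theorem~\ref{t:hausdorff} gives $\fH$ for all self-affine measures on all Gatzouras--Lalley carpets, and Theorem~\ref{t:baranski} does the same for separated Bara\'nski carpets. Proposition~\ref{p:jump} shows that $\fH$ can be discontinuous inside its domain, so no Legendre transform can describe it in general. Theorem~\ref{t:packing} gives $\fP$ for all self-affine measures on separated Bedford--McMullen carpets. Without separation we prove only the lower bound for $\fP$.

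Our starting point is the calculation of the intermediate dimensions of Bedford--McMullen carpets by Banaji and Kolossv\'ary, see \cite{BK} and \cite[Chapter~5]{Ban}. They cut a coding into blocks whose lengths grow by the factor $\gamma$, count each block by the method of types, and link the statistics of neighbouring blocks by a recursion. The recursion has a fixed point at the Hausdorff dimension of the carpet, while its finite orbits describe the intermediate dimensions. We find that prescribing a local dimension also links neighbouring blocks, although by a relation rather than a map. For $\fH$, the main step is to produce a fixed point of this relation from an arbitrary point of $E_\alpha$, using Kakutani's theorem. For $\fP$, it is to show that every orbit can be approximately followed infinitely often. Our lower bounds use product measures whose marginals change with the scale, a device which appears in \cite{Ree2,JR2,DS} and, in related form, in \cite{BK}.

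\section{Results and examples}

\subsection{Main result: formula for the Hausdorff spectrum}

For $\eta\in[0,\infty)^{\I}$, define $\bar\eta\in[0,\infty)^{\J}$ by $\bar\eta_i\coloneqq\sum_{\bar e=i}\eta_e$. For $\xi\in[0,\infty)^{\J}$, write $|\xi|\coloneqq\sum_i\xi_i$. With the convention that terms with zero coefficient vanish, set
\begin{align*}
\chi_1(\xi)&\coloneqq-\sum_i\xi_i\log a_i,&
\ell_1(\xi)&\coloneqq-\sum_i\xi_i\log q_i,&
H_1(\xi)&\coloneqq-\sum_i\xi_i\log\frac{\xi_i}{|\xi|},\\
\chi_2(\eta)&\coloneqq-\sum_e\eta_e\log b_e,&
\ell_2(\eta)&\coloneqq-\sum_e\eta_e\log\frac{p_e}{q_{\bar e}},&
H_2(\eta)&\coloneqq-\sum_e\eta_e\log\frac{\eta_e}{\bar\eta_{\bar e}}.
\end{align*}
A function with subscript $1$ is applied to $\eta$ by applying it to $\bar\eta$. The functions $\chi_k$ and $\ell_k$ are linear. The entropies $H_k$ are non-negative, continuous, concave and homogeneous of degree one. Let $\PP$ be the simplex of probability vectors on $\I$, and for $\pi\in\PP$ define
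\begin{equation}\label{e:AD}
A(\pi)\coloneqq\frac{\ell_1(\pi)}{\chi_1(\pi)}+\frac{\ell_2(\pi)}{\chi_2(\pi)},\qquad
D(\pi)\coloneqq\frac{H_1(\pi)}{\chi_1(\pi)}+\frac{H_2(\pi)}{\chi_2(\pi)}.
\end{equation}
Both functions are continuous, so $A(\PP)$ is a compact interval. The formula of Lalley and Gatzouras \cite{LG} reads $\dimH\Lambda=\max_{\PP}D$.

\begin{theorem}\label{t:hausdorff}
Let $\mu$ be a self-affine measure on a Gatzouras--Lalley carpet. Then $E_\alpha\neq\varnothing$ if and only if $\alpha\in A(\PP)$, and for every such $\alpha$,
\[
\fH(\alpha)=\max\{\,D(\pi):\pi\in\PP,\ A(\pi)=\alpha\,\}.
\]
\end{theorem}

In a \emph{separated Bara\'nski carpet} \cite{Bar}, the digits are pairs $(i,j)$ of a column and a row, and $\varphi_{(i,j)}(x,y)=(a_ix+c_i,b_jy+d_j)$ with $a_i,b_j\in(0,1)$. The closed intervals $[c_i,c_i+a_i]\subset[0,1]$ are disjoint, as are the intervals $[d_j,d_j+b_j]\subset[0,1]$. No inequality between widths and heights is assumed. In this setting we define $A(\pi)$ and $D(\pi)$ by \eqref{e:AD} when $\chi_1(\pi)\leq\chi_2(\pi)$, and by exchanging the roles of rows and columns when $\chi_1(\pi)\geq\chi_2(\pi)$. The two definitions agree when $\chi_1(\pi)=\chi_2(\pi)$.

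\begin{theorem}\label{t:baranski}
The conclusion of Theorem~\ref{t:hausdorff} holds for every self-affine measure on a separated Bara\'nski carpet.
\end{theorem}

\subsection{Formula for the packing spectrum}

Now suppose that $\Lambda$ is a Bedford--McMullen carpet. Let $\mathcal S_\alpha$ be the set of sequences $\bpi=(\pi_j)_{j\in\Z}\in\PP^{\Z}$ such that
\begin{equation}\label{e:relation}
\frac{\ell_1(\pi_j)}{\log m}+\frac{\ell_2(\pi_{j-1})}{\log n}=\alpha
\end{equation}
for every $j\in\Z$. For $\bpi\in\PP^{\Z}$, put
\[
\Psi(\bpi)\coloneqq(1-\gamma^{-1})\sum_{j\leq0}\gamma^j\Big(\frac{H_1(\pi_j)}{\log m}+\frac{H_2(\pi_{j-1})}{\log n}\Big).
\]
In the product topology, $\mathcal S_\alpha$ is compact and $\Psi$ is continuous. The constant sequence with value $\pi$ lies in $\mathcal S_\alpha$ exactly when $A(\pi)=\alpha$, and $\Psi$ takes the value $D(\pi)$ on it. In particular, for $\alpha\in A(\PP)$ we can define
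\[
P(\alpha)\coloneqq\max\{\,\Psi(\bpi):\bpi\in\mathcal S_\alpha\,\}.
\]

\begin{theorem}\label{t:packing}
Let $\mu$ be a self-affine measure on a Bedford--McMullen carpet and let $\alpha\in A(\PP)$. Then $\fP(\alpha)\geq P(\alpha)$. If the carpet is separated, then $\fP(\alpha)=P(\alpha)$.
\end{theorem}

To give a dual form of this formula, write $x_e(s,s')\coloneqq q_{\bar e}^{\,s}(p_e/q_{\bar e})^{s'}$ and
\[
\Phi_j\coloneqq
\begin{cases}
\log\sum_{e}x_e&\text{if }j<0,\\
\log\sum_{i}\max_{\bar e=i}x_e&\text{if }j=0,\\
\log\max_ex_e&\text{if }j>0.
\end{cases}
\]

\begin{corollary}\label{c:dual}
On a separated Bedford--McMullen carpet, $\fP$ is concave and continuous on $A(\PP)$, where it satisfies
\[
\fP(\alpha)=\inf_{(s_j)}\;(1-\gamma^{-1})\sum_{j\in\Z}\gamma^j\Big(s_j\alpha+\frac{\Phi_j(s_j,s_{j+1})}{\log m}\Big).
\]
The infimum is over all finitely supported real sequences $(s_j)_{j\in\Z}$.
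\end{corollary}

Take $s_j=s$ for $-J\leq j\leq0$ and $s_j=0$ otherwise, and let $J\to\infty$. This gives
\[
\fP(\alpha)\leq s\alpha+\frac{\log\sum_ep_e^s}{\log n}+\Big(\frac1{\log m}-\frac1{\log n}\Big)\log\sum_iq_i^s,
\]
which is Olsen's bound. His conjecture therefore amounts to using a single multiplier where the problem requires one for each block.

\subsection{Illustrative examples}

\begin{prop}\label{p:jump}
Consider a separated Gatzouras--Lalley carpet with two columns of width $1/4$. The first contains four rectangles of height $1/8$, and the second contains one rectangle of height $8^{-4}$. Let all five weights be $1/5$. Then $\alpha_*\coloneqq\log_45-1/3$ lies in the interior of $A(\PP)$, and
\[
\fH(\alpha_*)=\tfrac23,\qquad \fH(\alpha)\leq\tfrac{11}{18}\quad\text{for all }\alpha\in A(\PP)\text{ with }\alpha>\alpha_*.
\]
In particular, $\fH$ is neither continuous nor concave on the interior of $A(\PP)$.
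\end{prop}

\begin{proof}
Let $\lambda$ be the mass which $\pi$ gives to the first column, and put $y(\lambda)\coloneqq2\lambda/(12-9\lambda)$. Then
\[
A(\pi)=\log_45-\lambda+y(\lambda),\qquad D(\pi)\leq\tfrac12+y(\lambda).
\]
The first expression is strictly convex in $\lambda$, and equals $\alpha_*$ at $\lambda=4/9$ and at $\lambda=1$. Hence $\alpha_*$ is an interior point of $A(\PP)$, and $A(\pi)\geq\alpha_*$ forces $\lambda\leq4/9$ or $\lambda=1$. In the former case $D(\pi)\leq1/2+y(4/9)=11/18$. In the latter case $A(\pi)=\alpha_*$ and the largest value of $D(\pi)$ is $2/3$. Now apply Theorem~\ref{t:hausdorff}.
\end{proof}

\begin{example}
Take a separated Bedford--McMullen carpet with two columns of $N_1$ and $N_2$ digits, and weights which are constant in each column. If $\lambda_j$ is the mass which $\pi_j$ gives to the first column, then \eqref{e:relation} prescribes the value of $X\lambda_j+Y\lambda_{j-1}$, where
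\[
X\coloneqq\frac{\log(q_2/q_1)}{\log m},\qquad Y\coloneqq\frac{\log(N_1/N_2)}{\log n}.
\]
If $|X|\neq|Y|$, every bounded solution is constant, and so $\fP=\fH$. If $X=Y\neq0$, the alternating sequences $\lambda+(-1)^j\delta$ are also solutions. This accounts for the discontinuous dependence on the weights found in \cite{JR2}.
\end{example}

The following cases are not settled by our arguments.

\begin{question}
Can separation be dropped from Theorem~\ref{t:baranski}, or from the equality in Theorem~\ref{t:packing}? What is $\fP$ on a general Gatzouras--Lalley carpet?
\end{question}

\section{Preliminaries}\label{s:prelim}

Unless stated otherwise, $\Lambda$ is a Gatzouras--Lalley carpet and implicit constants depend only on the maps and weights.

\subsection{Approximate squares}

Let $\Pi\colon\I^{\N}\to\Lambda$ be the coding map, so that $\mu$ is the image of $\mathbb P\coloneqq p^{\N}$. For a word $w$, let $\bar w$ be its sequence of columns, $w|k$ its prefix of length $k$, and $N(w)$ the vector counting the occurrences of each letter. We write $\chi_2(w)$ for $\chi_2(N(w))$, and similarly for the other functions and for words over $\J$. Define intervals by $\varphi_{w_1}\circ\dots\circ\varphi_{w_k}([0,1]^2)=I_{\bar w}\times J_w$.

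Two different columns cannot both touch the same vertical side of $[0,1]^2$. Likewise, two digits in one column cannot both touch the same horizontal side. So there is $\kappa\in(0,1)$ such that
\begin{equation}\label{e:kappa}
I_{ii'}\subset[\kappa,1-\kappa]\ \text{ if }i\neq i',\qquad
J_{ee'}\subset[\kappa,1-\kappa]\ \text{ if }e\neq e'\text{ lie in the same column}.
\end{equation}

For $\omega\in\I^{\N}$, $t>0$ and $l\in\{1,2\}$, let $k_l=k_l(\omega,t)$ be the least $k$ with $\chi_l(\omega|k)\geq t$. Then $k_2\leq k_1$. The \emph{approximate square} of $\omega$ at scale $t$ is the pair
\[
Q_t(\omega)\coloneqq(u,w)=(\bar\omega|k_1,\ \omega|k_2).
\]
Note that $\bar w$ is a prefix of $u$. Let $\mathcal Q_t$ be the set of all such pairs. For $Q=(u,w)\in\mathcal Q_t$, put $[Q]\coloneqq\{\omega:Q_t(\omega)=Q\}$ and $R(Q)\coloneqq I_u\times J_w$. Then $\Pi[Q]\subset R(Q)$, and
\begin{equation}\label{e:mass}
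-\log\mathbb P[Q]=\ell_1(u)+\ell_2(w).
\end{equation}
The rectangles $R(Q)$, $Q\in\mathcal Q_t$, have disjoint interiors, and their sides are at most $e^{-t}$ and at least a constant multiple of $e^{-t}$. Thus a ball of radius $e^{-t}$ meets only a bounded number of them.

If the carpet is separated, there is a constant $C$ such that, for every $\omega$ and all $t>C$,
\begin{equation}\label{e:separated}
[Q_{t+1}(\omega)]\subset\Pi^{-1}B(\Pi\omega,e^{-t})\subset[Q_{t-C}(\omega)].
\end{equation}
The first inclusion needs no separation. For the second, suppose $\omega'\notin[Q_{t-C}(\omega)]$. Either its columns differ from those of $\omega$ by time $k_1(\omega,t-C)$, or they agree and its digits differ by time $k_2(\omega,t-C)$. The first difference puts a horizontal or vertical gap of size $\gtrsim e^{C-t}$ between $\Pi\omega$ and $\Pi\omega'$.

\subsection{Method of types}

The number of words over $\J$ with count vector $\xi$ is at most $e^{H_1(\xi)}$ \cite[Lemma~2.1.8]{DZ}. Applying the same bound in each column, at most $e^{H_2(\eta)}$ words over $\I$ have count vector $\eta$ and a prescribed sequence of columns.

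For $s\in\R$, let $Z_s$ be the set of $z\in\Lambda$ with the following property: for infinitely many $t\in\N$, the ball $B(z,e^{-t})$ meets $R(Q)$ for some $Q=(u,w)\in\mathcal Q_t$ with $H_1(u)+H_2(w)\leq st$. Note that $Z_s=\varnothing$ if $s<0$.

\begin{lemma}\label{l:cover}
For all $s\geq0$ we have $\dimH Z_s\leq s$.
\end{lemma}

\begin{proof}
Words occurring in $\mathcal Q_t$ have length $O(t)$, so there are polynomially many possibilities for $(N(u),N(w))$. Each arises from at most $e^{H_1(u)+H_2(w)}$ squares. Hence, for some constant $C$, at most $Ct^Ce^{st}$ squares of $\mathcal Q_t$ satisfy $H_1(u)+H_2(w)\leq st$. For every $t_0$, the $e^{-t}$-neighbourhoods of their rectangles, over all integers $t\geq t_0$, cover $Z_s$. If $s'>s$, the sum of the $s'$-th powers of the diameters is at most $\sum_{t\geq t_0}Ct^Ce^{st}(4e^{-t})^{s'}$, which tends to $0$ as $t_0\to\infty$.
\end{proof}

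\subsection{Inhomogeneous product measures}

Both lower bounds will follow from the next lemma and a standard fact \cite[Proposition~2.3]{Fal}. If $\nu(E)>0$ and the lower (respectively upper) local dimension of $\nu$ is at least $s$ almost everywhere, then $\dimH E\geq s$ (respectively $\dimP E\geq s$).

\begin{lemma}\label{l:product}
Let $(\rho_k)_{k\geq1}$ be any sequence in $\PP$. For $l\in\{1,2\}$, let $K_l(t)$ be the least $K$ with $\sum_{k\leq K}\chi_l(\rho_k)\geq t$. There is a Borel probability measure $\nu$ on $\Lambda$ such that for $\nu$-almost every $z$, as $t\to\infty$,
\begin{align*}
-\log\mu(B(z,e^{-t}))&=\sum_{k\leq K_1(t)}\ell_1(\rho_k)+\sum_{k\leq K_2(t)}\ell_2(\rho_k)+o(t),\\
-\log\nu(B(z,e^{-t}))&=\sum_{k\leq K_1(t)}H_1(\rho_k)+\sum_{k\leq K_2(t)}H_2(\rho_k)+o(t).
\end{align*}
\end{lemma}

\begin{proof}
The idea is to choose the $k$-th digit with law $\rho_k$, except at a sparse set of positions which we use to keep the point away from the edges of its approximate squares.

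Fix a word $v$ which contains two consecutive digits from different columns, provided there is more than one column. We also require it to contain two consecutive distinct digits from the same column, provided some column has more than one digit. For every $j\geq|v|$, replace the vectors $\rho_k$ with $j^2\leq k<j^2+|v|$ by the point masses on the successive letters of $v$. Call the new sequence $(\rho'_k)$, let $\lambda\coloneqq\prod_k\rho'_k$, and let $\nu\coloneqq\lambda\circ\Pi^{-1}$.

We claim that there is a constant $C$ such that, for $\omega\in\operatorname{supp}\lambda$ and all large $t$,
\begin{equation}\label{e:marked}
[Q_{t+1}(\omega)]\subset\Pi^{-1}B(\Pi\omega,e^{-t})\subset[Q_{t'}(\omega)],\qquad t'\coloneqq t-C\sqrt t.
\end{equation}
Write $Q_{t'}(\omega)=(u,w)$ and take $\omega'$ with $\Pi\omega'\in B(\Pi\omega,e^{-t})$. Suppose there is more than one column. A copy of $v$ begins within $O(\sqrt t)$ places after the end of $u$. By \eqref{e:kappa}, the first coordinate of $\Pi\omega$ is at distance at least $e^{-t'-O(\sqrt t)}$ from $\R\setminus I_u$, where the implicit constant does not depend on $C$. If $C$ is large, the first coordinate of $\Pi\omega'$ therefore lies in the interior of $I_u$, and so $\bar\omega'$ begins with $u$. This conclusion is trivial if there is only one column.

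In particular, the first $|w|$ digits of $\omega'$ have columns $\bar w$. If every column has a single digit, it follows that $\omega'$ begins with $w$. Otherwise, the same use of \eqref{e:kappa} puts the second coordinate of $\Pi\omega'$ in the interior of $J_w$. Distinct words with column sequence $\bar w$ have vertical intervals with disjoint interiors, so again $\omega'$ begins with $w$. This proves \eqref{e:marked}.

Next,
\[
-\log\lambda[Q_t(\omega)]=-\sum_{k\leq k_1}\log\bar\rho'_k(\bar\omega_k)-\sum_{k\leq k_2}\log\frac{\rho'_k(\omega_k)}{\bar\rho'_k(\bar\omega_k)}.
\]
Each of the two sequences $-\log\bar\rho'_k(\bar\omega_k)$ and $-\log(\rho'_k(\omega_k)/\bar\rho'_k(\bar\omega_k))$ is independent under $\lambda$. Their means are $H_1(\rho'_k)$ and $H_2(\rho'_k)$, and their variances are uniformly bounded because $x(\log x)^2$ is bounded on $(0,1]$. Kolmogorov's strong law applies to both sequences, and also gives $N(\omega|k)=\sum_{j\leq k}\rho'_j+o(k)$ almost surely. Since $\rho'_k=\rho_k$ outside a set of density zero, we obtain $k_l(\omega,t)=K_l(t)+o(t)$. Together with \eqref{e:mass}, this proves the two asserted formulae with $\mathbb P[Q_t(\omega)]$ and $\lambda[Q_t(\omega)]$ in place of the measures of balls. Their right-hand sides change by $o(t)$ when $t$ does, so the lemma follows from \eqref{e:marked}.
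\end{proof}

\section{Proof of the Hausdorff spectrum formula}

\subsection{Two lemmas}

The first lemma turns information about pairs of frequency vectors into information about a single vector. We use Kakutani's theorem \cite{Kak}: if $X\subset\R^d$ is non-empty, compact and convex, and $\xi\mapsto T(\xi)\subset X$ has non-empty convex values and closed graph, then $\xi\in T(\xi)$ for some $\xi\in X$.

\begin{lemma}\label{l:fixed}
Let $\Omega\subset[0,\infty)^{\J}\times[0,\infty)^{\I}$ be non-empty and compact. Suppose that every $(\xi,\eta)\in\Omega$ satisfies
\begin{equation}\label{e:conditions}
\chi_1(\xi)=\chi_2(\eta)=1,\qquad\ell_1(\xi)+\ell_2(\eta)=\alpha,\qquad H_1(\xi)+H_2(\eta)\geq s.
\end{equation}
Let $\Gamma$ be the convex cone generated by the first coordinates of the points of $\Omega$, and suppose that $\bar\eta\in\Gamma$ for every $(\xi,\eta)\in\Omega$. Then there is $(\xi,\eta)$ in the convex hull of $\Omega$ such that $\pi\coloneqq\eta/\sum_e\eta_e$ satisfies $A(\pi)=\alpha$ and $D(\pi)\geq s$.
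\end{lemma}

\begin{proof}
Let $\mathcal K$ be the convex hull of $\Omega$, which is compact. By linearity and concavity, every $(\xi,\eta)\in\mathcal K$ satisfies \eqref{e:conditions} and $\bar\eta\in\Gamma$. In particular $\eta\neq0$, so $\chi_1(\eta)>0$. Let $X$ be the set of first coordinates of points of $\mathcal K$. It is compact and convex, and $X=\{\xi\in\Gamma:\chi_1(\xi)=1\}$. For $\xi\in X$, define
\[
T(\xi)\coloneqq\{\,\bar\eta/\chi_1(\eta):(\xi,\eta)\in\mathcal K\,\}\subset X.
\]
This set is non-empty. It is convex, because $\{\eta:(\xi,\eta)\in\mathcal K\}$ is convex and the map $\eta\mapsto\bar\eta/\chi_1(\eta)$ sends line segments onto line segments. The graph of $T$ is a continuous image of $\mathcal K$, so it is closed.

By Kakutani's theorem there is $(\xi,\eta)\in\mathcal K$ with $\xi=\bar\eta/\chi_1(\eta)$. By homogeneity and \eqref{e:conditions},
\[
A(\pi)=\ell_1(\xi)+\ell_2(\eta)=\alpha,\qquad D(\pi)=H_1(\xi)+H_2(\eta)\geq s.\qedhere
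\]
\end{proof}

When rectangles touch, most of the mass of a ball may come from a neighbour of the approximate square of its centre. The neighbours which matter at different scales need not be nested. The second lemma shows that their column frequencies are nevertheless compatible, once convex combinations are allowed.

\begin{lemma}\label{l:prefix}
Let $z\in\Lambda$. For each $t\in\N$, let $Q_t=(u_t,w_t)\in\mathcal Q_t$ be any square whose rectangle meets $B(z,e^{-t})$. Then for every $t\in\N$ and every prefix $u'$ of $u_t$, the vector $N(u')$ lies within distance $O(1)$ of the convex hull of $0,N(u_1),\dots,N(u_t)$.
\end{lemma}

\begin{proof}
Write $u_t=i_1\cdots i_L$. The map $k\mapsto N(u_t|k)$ is affine along every run of equal letters. It therefore suffices to treat $u'=u_t|k$ where $k=0$, or $k=L$, or $i_k\neq i_{k+1}$. The first two cases are trivial, so assume that $0<k<L$ and $i_k\neq i_{k+1}$.

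Let $v\coloneqq u_t|(k-1)$, and let $t'$ be the least integer with $3e^{-t'}<\kappa|I_v|$. Then $t'\geq1$ and $|I_v|$ is comparable to $e^{-t'}$. If $t'\geq t$, then $|I_v|\lesssim e^{-t}\lesssim|I_{u_t}|$. Hence $L-k=O(1)$, and $N(u')=N(u_t)+O(1)$.

Suppose instead that $t'<t$. The intervals $I_{u_t}$ and $I_{u_{t'}}$ both come within $e^{-t'}$ of the first coordinate of $z$, and $|I_{u_{t'}}|\leq e^{-t'}$. So every point of $I_{u_{t'}}$ is within $3e^{-t'}$ of $I_{u_t}$. By \eqref{e:kappa}, the interval $I_{u_t}\subset I_{vi_ki_{k+1}}$ is at distance at least $\kappa|I_v|$ from the endpoints of $I_v$. Thus $I_{u_{t'}}$ lies in the interior of $I_v$, which forces $v$ to be a prefix of $u_{t'}$. The lengths of these two intervals are comparable, so $u_{t'}$ has only $O(1)$ more letters than $v$. It follows that $N(u')=N(u_{t'})+O(1)$.
\end{proof}

\subsection{Upper bound}

\begin{prop}\label{p:upper}
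Let $\alpha,s\in\R$ and suppose that $E_\alpha\setminus Z_s\neq\varnothing$. Then there is $\pi\in\PP$ with $A(\pi)=\alpha$ and $D(\pi)\geq s$.
\end{prop}

\begin{proof}
Fix $z\in E_\alpha\setminus Z_s$. For $t\in\N$, choose $Q_t=(u_t,w_t)$ to maximise $\mathbb P[Q]$ among the squares $Q\in\mathcal Q_t$ whose rectangles meet $B(z,e^{-t})$. There are boundedly many such squares, so
\[
\mu(B(z,e^{-t}))\lesssim\mathbb P[Q_t]\leq\mu(B(z,3e^{-t})).
\]
Since $z\in E_\alpha$, equation \eqref{e:mass} gives $\ell_1(u_t)+\ell_2(w_t)=\alpha t+o(t)$. Since $z\notin Z_s$, we have $H_1(u_t)+H_2(w_t)>st$ for all large $t$. Also $\chi_1(u_t)$ and $\chi_2(w_t)$ both equal $t+O(1)$. Let $\Omega$ be the set of limit points of the bounded sequence $(N(u_t)/t,\,N(w_t)/t)$. It is non-empty and compact, and its points satisfy \eqref{e:conditions}.

Let $\Gamma$ be the cone from Lemma~\ref{l:fixed}. It is closed, being generated by a compact subset of the hyperplane $\{\chi_1=1\}$. All limit points of $N(u_t)/t$ lie in $\Gamma$, so $\operatorname{dist}(N(u_t),\Gamma)=o(t)$. Now $\bar w_t$ is a prefix of $u_t$, and distance to $\Gamma$ is a convex function. Lemma~\ref{l:prefix} therefore gives
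\[
\operatorname{dist}(N(\bar w_t),\Gamma)\leq\max_{t'\leq t}\operatorname{dist}(N(u_{t'}),\Gamma)+O(1)=o(t).
\]
Hence $\bar\eta\in\Gamma$ for every $(\xi,\eta)\in\Omega$, and Lemma~\ref{l:fixed} provides $\pi$.
\end{proof}

\subsection{Conclusion and discussion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:hausdorff}]
If $E_\alpha\neq\varnothing$, then Proposition~\ref{p:upper} with $s=-1$ shows that $\alpha\in A(\PP)$.

Now let $\alpha\in A(\PP)$, and let $\pi$ maximise $D$ on the compact set $\{A=\alpha\}$. For every $s>D(\pi)$, Proposition~\ref{p:upper} gives $E_\alpha\subset Z_s$. By Lemma~\ref{l:cover}, $\dimH E_\alpha\leq D(\pi)$.

For the lower bound, apply Lemma~\ref{l:product} with $\rho_k=\pi$ for all $k$, so that $K_l(t)=t/\chi_l(\pi)+O(1)$. At $\nu$-almost every point, $\mu$ has local dimension $A(\pi)=\alpha$ and $\nu$ has local dimension $D(\pi)$. Thus $\nu(E_\alpha)=1$, so $E_\alpha\neq\varnothing$ and $\dimH E_\alpha\geq D(\pi)$.
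\end{proof}

Deleting the condition on $\ell_1+\ell_2$ from the argument proves the upper bound $\dimH\Lambda\leq\max_{\PP}D$ of \cite{LG}. Das and Simmons \cite{DS} showed that the analogue of this bound fails for sponges in $\R^3$. Our argument is specific to the plane at the point where the values of $T$ are shown to be convex, since only one vector has to be renormalised there.

\subsection{Bara\'nski carpets}

\begin{proof}[Proof of Theorem~\ref{t:baranski}]
Define $k_1$ and $k_2$ as before, noting that either may now be the larger. Let $[Q_t(\omega)]$ consist of the sequences with the same first $k_1$ columns and the same first $k_2$ rows as $\omega$. The gaps between columns and between rows give \eqref{e:separated}, so local dimensions can be calculated using these sets. If $k_1\geq k_2$, then $Q_t(\omega)$ is a pair $(u,w)$ as in Section~\ref{s:prelim}. Its mass is given by \eqref{e:mass}, and we call $H_1(u)+H_2(w)$ its \emph{entropy}. If $k_1<k_2$, the same applies with rows and columns exchanged.

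For the lower bound, let $\pi\in\PP$. For $\pi^{\N}$-almost every $\omega$, the strong law gives $k_l\sim t/\chi_l(\pi)$ and
\[
-\log\mathbb P[Q_t(\omega)]=A(\pi)t+o(t),\qquad-\log\pi^{\N}[Q_t(\omega)]=D(\pi)t+o(t).
\]
Hence $E_{A(\pi)}$ is non-empty and has Hausdorff dimension at least $D(\pi)$.

For the upper bound, the count in Lemma~\ref{l:cover} applies to each of the two kinds of square. So it is enough to consider $\omega$ with $\Pi\omega\in E_\alpha$ such that $Q_t(\omega)$ has entropy greater than $st$ for all large $t\in\N$, and to find $\pi$ with $A(\pi)=\alpha$ and $D(\pi)\geq s$.

Suppose first that $|k_1-k_2|/t\to0$ along a subsequence. Let $\eta$ be a limit point of $N(\omega|k_2)/t$ along it. Then $\chi_1(\eta)=\chi_2(\eta)=1$. For both kinds of square, passing to the limit gives $\ell_1(\eta)+\ell_2(\eta)=\alpha$ and $H_1(\eta)+H_2(\eta)\geq s$. So the normalisation of $\eta$ is the required vector.

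Otherwise $|k_1-k_2|\to\infty$. As $k_1-k_2$ changes by $O(1)$ when $t$ increases by $1$, its sign is eventually constant. By symmetry, assume that it is positive. Define $\Omega$ as in Proposition~\ref{p:upper}, using the squares $(u_t,w_t)=Q_t(\omega)$. Again \eqref{e:conditions} holds. Every prefix of $\bar\omega$ is within $O(1)$ letters of some $u_{t'}$, which replaces Lemma~\ref{l:prefix} and gives $\bar\eta\in\Gamma$ on $\Omega$. Finally, $k_2<k_1$ implies $\chi_1(\eta)\leq1=\chi_2(\eta)$ on $\Omega$, and hence on its convex hull. The vector given by Lemma~\ref{l:fixed} therefore lies in the region where $A$ and $D$ are defined by \eqref{e:AD}.
\end{proof}

\section{Proof of the packing spectrum formula}

In this section $\Lambda$ is a Bedford--McMullen carpet and $\alpha\in A(\PP)$. At scale $t=x\log m$, the stopping times $k_1$ and $K_1$ equal $\lceil x\rceil$, while $k_2$ and $K_2$ equal $\lceil x/\gamma\rceil$.

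\subsection{Upper bound}

\begin{prop}\label{p:packupper}
If $\Lambda$ is separated, then $\dimP E_\alpha\leq P(\alpha)$.
\end{prop}

\begin{proof}
We show that the block frequencies of a point of $E_\alpha$ nearly satisfy \eqref{e:relation} at all small scales, and then count squares one block at a time.

Fix $\varepsilon>0$. For $J\in\N$, call $\bpi\in\PP^{\Z}$ \emph{$J$-good} if \eqref{e:relation} holds up to an error of $1/J$ for all $|j|\leq J$. These sets of sequences are compact and decrease to $\mathcal S_\alpha$. So we can fix $J$ such that $\gamma^{-J}\leq\varepsilon$ and $\Psi(\bpi)\leq P(\alpha)+\varepsilon$ for every $J$-good $\bpi$.

For $k\in\N$, consider the blocks $\Delta_j\coloneqq\N\cap(\gamma^{j-1}k,\gamma^jk]$, $j\in\Z$. Let $\pi_j(\omega,k)\in\PP$ be the vector of digit frequencies of $\omega$ on $\Delta_j$, or $p$ if the block is empty. If $\Pi\omega\in E_\alpha$, then \eqref{e:mass} and \eqref{e:separated} give
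\[
\ell_1(\omega|\lfloor x\rfloor)+\ell_2(\omega|\lfloor x/\gamma\rfloor)=\alpha x\log m+o(x)\qquad\text{as }x\to\infty.
\]
Subtract this at $x=\gamma^{j-1}k$ from the same formula at $x=\gamma^jk$, and divide by $(\gamma^j-\gamma^{j-1})k\log m$. For each fixed $j$, we find that
\[
\frac{\ell_1(\pi_j(\omega,k))}{\log m}+\frac{\ell_2(\pi_{j-1}(\omega,k))}{\log n}\longrightarrow\alpha\qquad\text{as }k\to\infty.
\]
Therefore $E_\alpha\subset\bigcup_{k_0}\Pi(F_{k_0})$, where $F_{k_0}$ is the set of $\omega$ such that $(\pi_j(\omega,k))_{j\in\Z}$ is $J$-good for all $k\geq k_0$.

Fix $k_0$ and let $k\geq k_0$. The square $Q_{k\log m}(\omega)$ is determined by the columns of $\omega$ on $\Delta_0$, its digits on $\Delta_{-J},\dots,\Delta_{-1}$, and at most $\varepsilon k+1$ further digits. There are polynomially many possibilities for the frequencies on $\Delta_{-J},\dots,\Delta_0$. Take one which occurs in $F_{k_0}$, so that it is part of a $J$-good sequence $\bpi$. By the method of types, the number of squares to which it gives rise is at most
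\[
(\#\I)^{\varepsilon k+1}\exp\Big(\sum_{j=-J}^0\#\Delta_j\,H_1(\pi_j)+\sum_{j=-J}^{-1}\#\Delta_j\,H_2(\pi_j)\Big)\lesssim_J(\#\I)^{\varepsilon k}\,m^{k\Psi(\bpi)}.
\]
Here we used $\#\Delta_j=(1-\gamma^{-1})\gamma^jk+O(1)$ and the non-negativity of the entropies. Hence the upper box dimension of $\Pi(F_{k_0})$ is at most $P(\alpha)+\varepsilon+\varepsilon\log_m\#\I$. Packing dimension is countably stable and is bounded by upper box dimension, so letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{p:packlower}
For every $\bpi\in\mathcal S_\alpha$ we have $\dimP E_\alpha\geq\Psi(\bpi)$.
\end{prop}

\begin{proof}
We need frequencies which come close to $\bpi$ infinitely often, while satisfying \eqref{e:relation} asymptotically at \emph{every} scale. Since $\mathcal S_\alpha$ is convex and shift-invariant, we can achieve this by moving slowly from one shift of $\bpi$ to the next.

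For $r\in\N$ and $r^2\leq j\leq(r+1)^2$, put
\[
\tau_j\coloneqq(1-\theta)\,\pi_{j-r^2}+\theta\,\pi_{j-(r+1)^2},\qquad\text{where }\theta\coloneqq\frac{j-r^2}{2r+1}.
\]
The two definitions at a perfect square agree, as both give $\pi_0$. Between consecutive indices $\theta$ changes by $1/(2r+1)$, and \eqref{e:relation} is linear. Therefore
\begin{equation}\label{e:tau}
\lim_{j\to\infty}\Big(\frac{\ell_1(\tau_j)}{\log m}+\frac{\ell_2(\tau_{j-1})}{\log n}\Big)=\alpha,\qquad
\lim_{r\to\infty}\tau_{r^2+i}=\pi_i\quad\text{for each }i\in\Z.
\end{equation}

For real $y\in(\gamma^{j-1},\gamma^j]$ with $j\geq1$, let $\rho(y)\coloneqq\tau_j$, and let $\rho(y)\coloneqq\tau_1$ for $0<y\leq1$. Let $\nu$ be the measure from Lemma~\ref{l:product} for the sequence $\rho_k\coloneqq\rho(k)$. The step function $\rho$ has $O(\log x)$ jumps on $(0,x]$, so we may replace the sums in that lemma by integrals. For $\nu$-almost every $z$, this gives
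\begin{align*}
\frac{-\log\mu(B(z,m^{-x}))}{x\log m}&=\frac1x\int_0^x\Big(\frac{\ell_1(\rho(y))}{\log m}+\frac{\ell_2(\rho(y/\gamma))}{\log n}\Big)\,dy+o(1),\\
\frac{-\log\nu(B(z,m^{-x}))}{x\log m}&=\frac1x\int_0^x\Big(\frac{H_1(\rho(y))}{\log m}+\frac{H_2(\rho(y/\gamma))}{\log n}\Big)\,dy+o(1).
\end{align*}
By \eqref{e:tau}, the first integrand tends to $\alpha$, so $\nu(E_\alpha)=1$. At $x=\gamma^{r^2}$, the second average is
\[
(1-\gamma^{-1})\sum_{-r^2+2\leq i\leq0}\gamma^i\Big(\frac{H_1(\tau_{r^2+i})}{\log m}+\frac{H_2(\tau_{r^2+i-1})}{\log n}\Big)+o(1).
\]
By \eqref{e:tau} and dominated convergence, this tends to $\Psi(\bpi)$ as $r\to\infty$. So the upper local dimension of $\nu$ is almost everywhere at least $\Psi(\bpi)$, and the claim follows.
\end{proof}

Theorem~\ref{t:packing} follows from Propositions~\ref{p:packupper} and~\ref{p:packlower}.

\subsection{Proof of Corollary \ref{c:dual}}

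\begin{proof}
The set $\{(\alpha,\bpi):\bpi\in\mathcal S_\alpha\}$ is compact and convex, and $\Psi$ is continuous and concave. Hence $P$ is concave and upper semicontinuous on the compact interval $A(\PP)$, so it is continuous there.

For $\bpi\in\PP^{\Z}$ and a finitely supported sequence $\mathbf s=(s_j)$, let
\[
\mathcal L(\bpi,\mathbf s)\coloneqq\Psi(\bpi)+(1-\gamma^{-1})\sum_{j\in\Z}\gamma^js_j\Big(\alpha-\frac{\ell_1(\pi_j)}{\log m}-\frac{\ell_2(\pi_{j-1})}{\log n}\Big).
\]
The infimum over $\mathbf s$ equals $\Psi(\bpi)$ if $\bpi\in\mathcal S_\alpha$, and $-\infty$ otherwise. Fan's minimax theorem \cite{Fan} allows a maximum and an infimum to be interchanged for a function which is continuous and concave in a variable ranging over a compact convex set, and convex in the other variable. It gives $P(\alpha)=\inf_{\mathbf s}\max_{\bpi}\mathcal L(\bpi,\mathbf s)$.

Since $\gamma/\log n=1/\log m$, the terms of $\mathcal L$ involving $\pi_j$ add up to $(1-\gamma^{-1})\gamma^j/\log m$ times
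\[
\mathbf 1_{j\leq0}\,H_1(\pi_j)+\mathbf 1_{j<0}\,H_2(\pi_j)+\sum_e\pi_j(e)\log x_e(s_j,s_{j+1}).
\]
We maximise this separately for each $j$. The maximum over probability vectors $\rho$ of $\sum_e\rho_e\log(x_e/\rho_e)$ is $\log\sum_ex_e$. For $j<0$ this applies directly, as $H_1+H_2$ is the Shannon entropy on $\PP$. For $j=0$, we first concentrate the mass of each column on a digit with the largest $x_e$, and then apply it to the columns. For $j>0$ the expression is linear. In each case the maximum is $\Phi_j(s_j,s_{j+1})$, which proves the formula.
\end{proof}

\end{document}
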